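\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Diagonal coinvariants of colored permutation groups}
\author{Claude}
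\date{Autonomous unpublished manuscript}

\begin{abstract}
We filter the diagonal coinvariant algebra of $\Z_r\wr S_n$ by descent monomials.
Its dimension is at most $c_nr^n$, where $c_n$ counts parking functions with a sign on each component, and it equals $c_nr^n+O(r^{n-1})$ for fixed $n$.
It follows that, over all irreducible complex reflection groups of rank $n$, the supremum of the ratio between this dimension and the Gordon--Griffeth lower bound has order $\sqrt n\,(2/(e\log 2))^n$.
We also prove Haiman's conjecture that the sign representation has multiplicity $\binom{2n}{n}$ in type $B_n$, with a positive formula for the $q,t$-Catalan number, and we show that the excess over Gordon's bound in type $B_n$ is at least $(2n+1)^{n}e^{-o(n)}$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Write $[n]:=\{1,\ldots,n\}$ and $\N:=\{0,1,2,\ldots\}$.
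For $r\geq 2$, let $\Z_r\wr S_n=G(r,1,n)$ be the group of $r$-colored permutations.
The case $r=2$ is the Weyl group $B_n$.

\subsection{Diagonal coinvariant algebras}
Permutation statistics often record the degrees in a quotient of an algebra by invariants.
The model is the descent basis of Garsia and Stanton \cite{GS} for the coinvariant algebra of $S_n$, which Adin, Brenti and Roichman \cite{ABR} carried over to $B_n$.
Braun and Olsen \cite{BO} found such bases for $\Z_r\wr S_n$ in quotients of the semigroup algebra of the unit cube.
That algebra is a subalgebra of the polynomial ring in two sets of $n$ variables.
We study the coinvariants of the whole polynomial ring.

If $W$ is a complex reflection group acting on $V$, its \emph{diagonal coinvariant algebra} is
\[
\DR(W):=\C[V\oplus V^*]\,\big/\,\big\langle \C[V\oplus V^*]^W_+\big\rangle .
\]
For the symmetric group this algebra is well understood.

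\begin{theorem}[Haiman, \cite{H02}]\label{haiman}
For all $n\geq 1$, $\dim \DR(S_n)=(n+1)^{n-1}$.
\end{theorem}

Carlsson and Oblomkov \cite{CO} later found a monomial basis of $\DR(S_n)$ that extends the Garsia--Stanton basis.

\subsection{Other reflection groups}
For general $W$ there is a lower bound.
It was conjectured for Weyl groups by Haiman \cite{H94}, proved for real groups by Gordon, and extended to complex groups by Griffeth.

\begin{theorem}[Gordon, \cite{Gordon}; Griffeth, \cite{Griffeth}]\label{gg}
Let $W$ be an irreducible complex reflection group of rank $n$ with $N$ reflections, and put $g:=2N/n$.
Then $\dim\DR(W)\geq (g+1)^n$.
\end{theorem}

For $\Z_r\wr S_n$ we have $g+1=r(n+1)-1$.
The bound is not always attained, since Haiman \cite{H94} found $\dim\DR(B_4)=9^4+1$.
Griffeth \cite{Griffeth} suggested that the excess over $(g+1)^n$ is of a much smaller order of magnitude than $(g+1)^n$.
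The best estimate that we know in type $B_n$, due to Ajila and Griffeth, says that the excess grows at least quadratically in $n$; see \cite[Section 9.2]{Ob}.
From above, Theorem~\ref{haiman} applied to the $r$th powers of the variables gives $r^{2n}(n+1)^{n-1}$, which exceeds $(g+1)^n$ by a factor of roughly $r^n$.

Haiman also conjectured that for Weyl groups there is no excess in the sign component, so that its dimension is the Catalan number of $W$ \cite[Section 7]{H03}.
Stump \cite{Stump} extended the conjecture to the determinant character of well-generated complex groups; see also \cite{GG}.
For $\Z_r\wr S_n$ the predicted dimension is $\binom{2n}{n}$.
Oblomkov \cite{Ob} recently studied asymptotic Fuss analogues in type $B$, and discusses Haiman's conjecture among the open problems.

\subsection{Our Contributions}
Let $c_n$ be the number of parking functions of length $n$ with a sign attached to each component (Definition~\ref{def:pf}).
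The sequence begins $2,10,80,878$.

\begin{theorem}\label{main}
For all $r\geq2$ and $n\geq1$ we have $\dim\DR(\Z_r\wr S_n)\leq r^n c_n$.
If $r\geq 2n$, then also
\[
\dim\DR(\Z_r\wr S_n)\geq (r-2n+1)^n\,c_n .
\]
\end{theorem}

More precisely, the algebra has $r^n$ color components, and Theorem~\ref{components} gives the bigraded Hilbert series of $(r-2n+1)^n$ of them exactly.
This determines, up to a constant factor, how far Theorem~\ref{gg} can be from the truth.
Put
\[
\kappa:=\frac{2}{e\log 2}=1.0614\ldots
\]

\begin{theorem}\label{universal}
For $n\geq 9$, with $W$ ranging over the irreducible complex reflection groups of rank $n$,
\[
\frac{c_n}{(n+1)^n}\;\leq\;\sup_W\frac{\dim\DR(W)}{(g+1)^n}\;\leq\;\frac{c_n}{(n-1)^n}.
\]
Both bounds have order $\sqrt n\,\kappa^n$.
\end{theorem}

So Theorem~\ref{gg} is always correct up to a factor $O(1.062^n)$, and yet the excess can be exponentially larger than the bound itself.
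This already happens for $\Z_r\wr S_n$ with $r\geq 40n$.
In the determinant component, on the other hand, our upper bound is attained for every $r$.

\begin{theorem}[see Theorem~\ref{qtcat}]\label{catalan}
For all $r\geq 2$ and $n\geq 1$, the determinant character occurs in $\DR(\Z_r\wr S_n)$ with multiplicity $\binom{2n}{n}$.
In particular, Haiman's conjecture on the sign component holds in type $B$.
\end{theorem}

Our last result replaces the quadratic estimate for the excess in type $B$ by one of the same exponential order as Gordon's bound.

\begin{theorem}\label{typeB}
There is a constant $K$ such that, for all large $n$,
\[
\dim\DR(B_n)-(2n+1)^n\;\geq\;(2n+1)^n\,e^{-K\sqrt{n\log n}} .
\]
\end{theorem}

As in \cite{BO}, the proofs match a supply of leading terms against an independent dimension count.
The main point is to regard the polynomial ring as a free module over the products $x_iy_i$, so that the remaining monomials lie on two sides of the diagonal, and to filter both sides at once.
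Several ingredients are adapted from earlier work.
The order on monomials is a numerical form of the descent order of \cite{ABR,CO}.
The relations of Section~\ref{upper} have the shape of those for regular nilpotent Hessenberg varieties \cite{AHHM}.
The deformation in Section~\ref{lower} is a two-sided version of one due to Feigin and Loktev \cite{FL}.
Section~\ref{excess} is built on Wallach's observation \cite{Wallach} that the diagonal invariants of type $D$ are not generated by polarizations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Signed parking functions and descent monomials}

\begin{definition}\label{def:pf}
Given $b\in[n]^n$, list the indices by increasing $b_i$, breaking ties by increasing $i$, and let $\sigma_i$ be the position of $i$ in this list.
We call $b$ a \emph{parking function} if $b_i\leq\sigma_i$ for all $i$, and then $\sigma-b\in\N^n$ is its \emph{depth vector}.
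Cutting the list before each index of depth $0$ divides $[n]$ into the \emph{components} of $b$.
A \emph{signed parking function} is a pair $(\delta,b)$, where $b$ is a parking function and $\delta\in\{+,-\}^n$ is constant on its components.
Let $c_n$ be the number of these.
\end{definition}

The positions $\sigma_i$ of the members of a component form an interval, and this interval contains their values $b_i$.

\begin{example}
If $b=(3,1,1,5,3)$, then $\sigma=(3,1,2,5,4)$ and the depth vector is $(0,0,1,0,1)$.
The components are $\{2,3\}$, $\{1,5\}$ and $\{4\}$, so $b$ has $8$ signings.
\end{example}

\begin{lemma}\label{asymptotic}
Let $T=T(z)$ be the power series with $T=ze^T$. Then
\[
\sum_{n\geq0}c_n\frac{z^n}{n!}=\frac{1}{2e^{-T}-1}
\qquad\text{and}\qquad
c_n\sim\frac{1-\log 2}{\log 2}\left(\frac{2}{\log 2}\right)^n n! .
\]
\end{lemma}

\begin{proof}
There are $(n+1)^{n-1}$ parking functions of length $n$, so their exponential generating function is $e^T$.
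Each is a sequence of components, so a single component has generating function $1-e^{-T}$.
This gives the first formula.
The series $2(1-e^{-T})$ has positive coefficients in all positive degrees and radius of convergence $1/e$.
It takes the value $1$ at $z_0=\frac12\log2<1/e$, where its derivative is $2/(1-\log 2)$.
Thus $z_0$ is a simple pole and is the only singularity of smallest modulus, which gives the second formula.
\end{proof}

\begin{definition}
A \emph{shape} is a pair $(\delta,\lambda)\in\{+,-\}^n\times\N^n$.
We call $\delta_i$ the \emph{sign} and $\lambda_i$ the \emph{depth} of $i$.
Put $\rho:=\#\{i:\lambda_i=0\}$, and for $\lambda_i>0$ define the \emph{schedule number}
\[
w_i:=\#\{j>i:\delta_j=\delta_i,\ \lambda_j=\lambda_i\}+\#\{j<i:\delta_j=\delta_i,\ \lambda_j=\lambda_i-1\}.
\]
\end{definition}

The schedule numbers are all positive exactly when the depths of the indices of each sign are the exponents of a Garsia--Stanton descent monomial.
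Only such shapes contribute to the sums below.

\begin{theorem}[Haglund--Loehr, \cite{HL}]\label{schedule}
Suppose that all signs are equal.
Then the number of parking functions with depth vector $\lambda$ is $\rho!\prod_{\lambda_i>0}w_i$.
\end{theorem}

\begin{proposition}\label{count}
We have $\displaystyle\sum_{(\delta,\lambda)}\rho!\prod_{\lambda_i>0}w_i=c_n$.
\end{proposition}

\begin{proof}
A signed parking function amounts to a sign vector $\delta$, a parking function on the indices of each sign, and a shuffle of the two sequences of components.
If these sequences have lengths $\rho_+$ and $\rho_-$, there are $\rho!/(\rho_+!\,\rho_-!)$ shuffles.
Now apply Theorem~\ref{schedule} to each sign.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Color components of the coinvariant algebra}

Let $P:=\C[x_1,\ldots,x_n,y_1,\ldots,y_n]$.
The group $S_n$ permutes the indices, and the $i$th copy of $\Z_r$ scales $(x_i,y_i)$ by $(\zeta,\zeta^{-1})$ with $\zeta^r=1$.
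Put $v_i:=x_iy_i$.
By Weyl's theorem on polarized power sums, the ideal $I$ generated by invariants without constant term is generated by
\begin{equation}\label{generators}
\sum_{i}v_i^k\quad(k\geq1),\qquad
\sum_i x_i^{ra}v_i^k,\quad \sum_i y_i^{ra}v_i^k\quad(a\geq1,\ k\geq0).
\end{equation}
We write $R:=P/I=\DR(\Z_r\wr S_n)$.
In Hilbert series, $q$ records the degree in $x$ and $t$ the degree in $y$.

For $\bd\in\{0,\ldots,r-1\}^n$, let $P_\bd$ be spanned by the monomials $\prod x_i^{a_i}y_i^{b_i}$ with $a_i-b_i\equiv d_i \pmod r$ for all $i$.
Its image $R_\bd$ is a \emph{color component} of $R$, and $R=\bigoplus_\bd R_\bd$.
For fixed $\bd$ we have
\[
P_\bd=\bigoplus_{(\delta,\lambda)}\mu_{\delta,\lambda}\,\C[\bv],
\qquad\text{where}\qquad
\mu_{\delta,\lambda}:=\prod_{\delta_i=+}x_i^{d_i+r\lambda_i}\prod_{\delta_i=-}y_i^{r-d_i+r\lambda_i}.
\]
Let $\mu_{\delta,\lambda}(q,t)$ be the result of setting every $x_i=q$ and $y_i=t$.
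With the usual notation $[k]_z=1+z+\cdots+z^{k-1}$, define
\[
H_\bd(q,t):=\sum_{(\delta,\lambda)}\mu_{\delta,\lambda}(q,t)\,[\rho]_{qt}!\prod_{\lambda_i>0}[w_i]_{qt}.
\]
We call $\bd$ \emph{generic} if $n\leq d_i\leq r-n$ for all $i$.

\begin{theorem}\label{components}
For every $\bd$ we have $\Hilb(R_\bd;q,t)\leq H_\bd(q,t)$ coefficientwise.
If $\bd$ is generic, then equality holds and $\dim R_\bd=c_n$.
\end{theorem}

\begin{example}
For $n=2$, the polynomial $H_\bd$ has $c_2=10$ terms:
\[
q^{d_1+d_2}(1+qt+q^r)+t^{2r-d_1-d_2}(1+qt+t^r)+(q^{d_1}t^{r-d_2}+q^{d_2}t^{r-d_1})(1+qt).
\]
Thus $\dim\DR(\Z_r\wr S_2)\sim10r^2$, while Theorem~\ref{gg} gives $(3r-1)^2$.
\end{example}

Next we consider alternants.
For $1\leq d\leq r-1$, let $A_d$ be the space of $S_n$-alternating elements of $R_{(d,\ldots,d)}$.
The spaces $A_1$ and $A_{r-1}$ are the isotypic components of the determinant and its inverse.
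For a finitely supported sequence $\bm=(m_0,m_1,\ldots)$ in $\N$, put
\[
F_\bm(z):=\prod_{l\geq0}z^{\binom{m_l}{2}}\prod_{l\geq1}\qbin{m_l+m_{l-1}-1}{m_l}_{z}.
\]
Here a Gaussian coefficient is $1$ if $m_l=0$, and is $0$ if $m_{l-1}=0<m_l$.
Summing over the pairs $(\bm,\bm')$ with $\sum_l (m_l+m'_l)=n$, define
\[
\Cat_{d}(q,t):=\sum_{\bm,\bm'}q^{\sum_l(d+rl)m_l}\;t^{\sum_l(r-d+rl)m'_l}\,\qbin{m_0+m'_0}{m_0}_{qt}F_\bm(qt)\,F_{\bm'}(qt).
\]

\begin{theorem}\label{qtcat}
For $1\leq d\leq r-1$ we have $\Hilb(A_d;q,t)=\Cat_d(q,t)$ and $\dim A_d=\binom{2n}{n}$.
\end{theorem}

\begin{example}
For $B_2$ the formula reads $(q^4+q^3t)+qt(1+qt)+(qt^3+t^4)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Upper bounds via leading terms}\label{upper}

Fix $\bd$ and real numbers $\epsilon_1,\ldots,\epsilon_n\in[0,1)$.
We will use two choices of these numbers, one for each of the theorems above.

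\begin{definition}
In a shape $(\delta,\lambda)$, the \emph{height} of $i$ is $h_i:=\lambda_i+\epsilon_i$.
The \emph{weight} of the shape is $\omega(\lambda):=\sum_i h_i^2$.
A \emph{class} is a maximal set of indices with the same sign and height.
A class is \emph{outer} if its height is at least $1$, that is, if its depth is positive.
\end{definition}

Let $C$ be an outer class of height $h$.
Among the indices with the same sign as $C$, let $U(C)$ consist of those of height at least $h$, and let $B(C)$ consist of those with height in $[h-1,h)$.
Define
\[
f_{C,a}:=\sum_{j\in U(C)}v_j^a\prod_{k\in B(C)}(v_j-v_k)\qquad(0\leq a<|C|).
\]
This gives $n-\rho$ homogeneous polynomials.
Let $\fa_{\delta,\lambda}\subseteq\C[\bv]$ be the ideal generated by them and by the power sums $\sum_i v_i^k$ with $1\leq k\leq\rho$.

\begin{example}
Take $\delta=(+,+,+)$, $\lambda=(0,1,1)$ and $\epsilon=(\frac34,\frac12,\frac14)$.
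The outer classes are $\{2\}$ and $\{3\}$, and
\[
\fa_{\delta,\lambda}=\big\langle (v_2-v_1)(v_2-v_3),\ \ v_2+v_3-2v_1,\ \ v_1+v_2+v_3\big\rangle .
\]
\end{example}

Let $P_\bd^{<\omega}$ be the sum of the modules $\mu_{\delta,\lambda}\C[\bv]$ over all shapes of weight less than $\omega$.

\begin{lemma}\label{relations}
For every shape, $\mu_{\delta,\lambda}\,\fa_{\delta,\lambda}\subseteq I+P_\bd^{<\omega(\lambda)}$.
\end{lemma}

\begin{proof}
The right side is a $\C[\bv]$-module and the power sums lie in $I$, so it suffices to treat $f_{C,a}$.
Let $h$ be the height of $C$, and write $U=U(C)$, $B=B(C)$ and $m=|U|$.
Put $u_j:=x_j^r$ for all $j$ if $C$ has sign $+$, and $u_j:=y_j^r$ for all $j$ otherwise.
Let $\phi(v):=v^a\prod_{k\in B}(v-v_k)$.
For $s\geq1$,
\[
\sum_{j\notin B}\phi(v_j)u_j^s=\sum_{j=1}^n\phi(v_j)u_j^s\in I,
\]
because expanding $\phi$ writes the second sum as a $\C[\bv]$-linear combination of the elements \eqref{generators}.
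Let $e_k$ be the $k$th elementary symmetric polynomial in the $u_j$ with $j\notin B$.
Omitting the variable $u_j$ from $e_{m-1}$ gives $\sum_{s=1}^m(-u_j)^{s-1}e_{m-s}$.
Therefore
\begin{equation}\label{newton}
\sum_{\substack{J\subseteq[n]\setminus B\\|J|=m}}\Big(\sum_{j\in J}\phi(v_j)\Big)\prod_{j\in J}u_j
=\sum_{s=1}^m(-1)^{s-1}e_{m-s}\sum_{j\notin B}\phi(v_j)u_j^s\ \in I .
\end{equation}

Every index of $U$ has positive depth, so $\mu':=\mu_{\delta,\lambda}/\prod_{j\in U}u_j$ is again the monomial of a shape.
Multiply \eqref{newton} by $\mu'$.
The term $J=U$ becomes $\mu_{\delta,\lambda}f_{C,a}$.
We compare it with the other terms by computing the change in weight caused by multiplying $\mu'$ by $u_j$, for $j\notin B$.
These changes add over distinct $j$.
\begin{itemize}
\item If $j\in U$, the height of $j$ rises from $h_j-1$ to $h_j$. The change is $2h_j-1\geq 2h-1$.
\item If $j\notin U$ has the same sign as $C$, then $h_j<h-1$. The change is $2h_j+1<2h-1$.
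\item If $j$ has the opposite sign, then we get a power of $v_j$ times a factor in which $j$ has depth $\max(\lambda_j-1,0)$. The change is at most $0<2h-1$.
\end{itemize}
Hence every term with $J\neq U$ lies in $P_\bd^{<\omega(\lambda)}$.
\end{proof}

\begin{lemma}\label{zeros}
If $B(C)$ is empty for some outer class $C$, then $\fa_{\delta,\lambda}=\C[\bv]$.
Otherwise the $n$ given generators of $\fa_{\delta,\lambda}$ form a homogeneous system of parameters.
\end{lemma}

\begin{proof}
In the first case $f_{C,0}=|U(C)|$ is a nonzero constant.
In the second case all the generators have positive degree.
Let $v\in\C^n$ be a common zero.
We claim that for every outer class $C$ and every $j\in C$, we have $v_j=v_k$ for some $k\in B(C)$.

We use descending induction on the height $h$ of $C$.
From any index of $U(C)\setminus C$, the induction hypothesis lets us step down by at most $1$ in height without changing the sign or the value of $v$.
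Repeating this, we arrive in $C\cup B(C)$.
Put $Q(z):=\prod_{k\in B(C)}(z-v_k)$.
Then for each $j\in U(C)$, either $Q(v_j)=0$ or $v_j$ is a value of $v$ on $C$.
So the equations $f_{C,a}(v)=0$ read
\[
\sum_{z}n_z\,z^aQ(z)=0\qquad(0\leq a<|C|),
\]
where $z$ runs over the distinct values of $v$ on $C$ and $n_z:=\#\{j\in U(C):v_j=z\}>0$.
There are at most $|C|$ such values, so the Vandermonde determinant gives $Q(z)=0$ for each of them.
This proves the claim.

It follows that every $v_j$ equals the value of $v$ at an index of depth $0$.
Thus $v$ takes at most $\rho$ distinct values.
Its first $\rho$ power sums vanish, so the Vandermonde determinant now gives $v=0$.
\end{proof}

\begin{proposition}\label{upperbounds}
Coefficientwise, $\Hilb(R_\bd;q,t)\leq H_\bd(q,t)$ and $\Hilb(A_d;q,t)\leq\Cat_d(q,t)$.
\end{proposition}

\begin{proof}
Only finitely many shapes have weight below a given bound, so we may use induction on the weight.

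First take $\epsilon_i:=1-i/(n+1)$.
By Lemma~\ref{relations}, $R_\bd$ is spanned by the products $\mu_{\delta,\lambda}\psi$, where for each shape $\psi$ runs over a homogeneous basis of a complement to $\fa_{\delta,\lambda}$.
Every class is a single index $i$, and $|B(\{i\})|=w_i$ when $\lambda_i>0$.
By Lemma~\ref{zeros}, the quotient $\C[\bv]/\fa_{\delta,\lambda}$ has Hilbert series $[\rho]_z!\prod_{\lambda_i>0}[w_i]_z$, where $z$ records the degree in $\bv$.
Setting $z=qt$ gives the first inequality.

Now take $\bd=(d,\ldots,d)$ and all $\epsilon_i:=0$, so that the weight is $S_n$-invariant.
An $S_n$-orbit of shapes is described by the numbers $m_l$ and $m'_l$ of indices of depth $l$ with sign $+$ and $-$, respectively.
Choose one shape in each orbit.
Its stabilizer $G$ is the product of the symmetric groups on its classes.
The antisymmetrization of $\mu_{\delta,\lambda}\psi$ depends only on the $G$-alternating part of $\psi$.
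So $A_d$ is spanned by the antisymmetrizations of $\mu_{\delta,\lambda}\Delta\psi$, where $\Delta$ is the product of the Vandermonde determinants in $\bv$ on the classes and $\psi\in\C[\bv]^G$.

The generators of $\fa_{\delta,\lambda}$ are $G$-invariant.
By Lemma~\ref{relations}, we need only let $\psi$ run over a basis of $\C[\bv]^G$ modulo these generators.
By Lemma~\ref{zeros}, either they generate the unit ideal or they form a system of parameters in the polynomial ring $\C[\bv]^G$.
The outer class of sign $+$ and depth $l$ contributes generators of degrees $m_{l-1},\ldots,m_{l-1}+m_l-1$, and likewise for the sign $-$.
The power sums have degrees $1,\ldots,m_0+m'_0$.
Including the degree of $\Delta$, the orbit contributes at most
\[
\qbin{m_0+m'_0}{m_0}_zF_\bm(z)F_{\bm'}(z).
\]
Multiplying by $\mu_{\delta,\lambda}(q,t)$ and setting $z=qt$ gives the second inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

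\section{Lower bounds via deformations}\label{lower}

\begin{proposition}\label{generic}
If $\bd$ is generic, then $\dim R_\bd\geq c_n$.
\end{proposition}

\begin{proof}
We first simplify the relations.
Let $\mathbf e_i$ be the $i$th unit vector.
Let $\mathcal J\subseteq P_\bd$ be spanned by the elements
\begin{equation}\label{simple}
\mu_{\delta,\lambda}\,\psi\sum_{i=1}^n v_i^k\quad(k\geq1),
\qquad
\sum_{i:\,\delta_i=s}\mu_{\delta,\lambda+a\mathbf e_i}\,v_i^k\,\psi\quad(a\geq1,\ k\geq0,\ s\in\{+,-\}),
\end{equation}
for all shapes and all homogeneous $\psi\in\C[\bv]$.
Each $v_i^n$ lies in the ideal generated by the power sums in $\bv$, so $v_i^nP_\bd\subseteq\mathcal J$.
Since $\bd$ is generic, $x_i^{ra}\mu_{\delta,\lambda}$ is divisible by $v_i^n$ when $\delta_i=-$, and $y_i^{ra}\mu_{\delta,\lambda}$ is divisible by $v_i^n$ when $\delta_i=+$.
Comparing \eqref{generators} with \eqref{simple} now gives $I\cap P_\bd=\mathcal J$.

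Grade $P_\bd$ by giving $\mu_{\delta,\lambda}\psi$ the degree of $\psi$.
The elements \eqref{simple} are homogeneous.
We will construct a linear map $\Phi$ on $P_\bd$ of rank at least $c_n$, such that each nonzero element \eqref{simple} is the top-degree part of an element of $\ker\Phi$.
By induction on degree, a graded complement to $\mathcal J$ then maps onto the image of $\Phi$, which proves the proposition.

Given $\sigma\in S_n$ and $\delta$, write the sign $\delta_i$ in position $\sigma_i$.
This divides $[n]$ into \emph{runs}, the maximal intervals of constant sign.
Call $\sigma$ \emph{admissible} for $(\delta,\lambda)$ if $\sigma_i-\lambda_i$ lies in the same run as $\sigma_i$ for every $i$.
In the vector space with basis symbols $[\delta,b]$ for $\delta\in\{+,-\}^n$ and $b\in[n]^n$, put
\[
\Phi(\mu_{\delta,\lambda}\psi):=\sum_{\sigma\text{ admissible}}\sgn(\sigma)\,\psi(\sigma-\lambda)\,[\delta,\sigma-\lambda].
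\]

Let $(\delta,b)$ be a signed parking function, with $\sigma$ as in Definition~\ref{def:pf}, and let $\lambda:=\sigma-b$.
Then $\sigma$ is admissible, because the positions of each component lie within one run.
Choose $\psi$ to be $1$ at $b$ and $0$ on the rest of $[n]^n$.
Then $\Phi(\mu_{\delta,\lambda}\psi)=\pm[\delta,b]$.
So $\Phi$ has rank at least $c_n$.

It remains to deform the elements \eqref{simple}.
Directly from the definition, $\Phi$ kills
\[
\mu_{\delta,\lambda}\,\psi\,\Big(\sum_{i=1}^n(v_i+\lambda_i)^k-\sum_{j=1}^n j^k\Big).
\]
For the second family, we have
\[
\Phi\Big(\sum_{i:\,\delta_i=s}\mu_{\delta,\lambda+a\mathbf e_i}(v_i+\lambda_i)^k\psi\Big)
=\sum_{(i,\sigma)}\sgn(\sigma)\,(\sigma_i-a)^k\,\psi(b)\,[\delta,b].
\]
Here $\delta_i=s$, the permutation $\sigma$ is admissible for $(\delta,\lambda+a\mathbf e_i)$, and $b:=\sigma-\lambda-a\mathbf e_i$.
Given $(i,\sigma)$, the position $\sigma_i-a$ lies in the same run as $\sigma_i$.
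It therefore equals $\sigma_j$ for some $j\neq i$ with $\delta_j=s$.
Let $\sigma'$ be obtained from $\sigma$ by exchanging the entries $\sigma_i$ and $\sigma_j$.
The runs do not change, and $\sigma'-a\mathbf e_j=\sigma-a\mathbf e_i$.
So $(j,\sigma')$ also occurs in the sum, with the same $b$ and with $\sigma'_j-a=\sigma_i-a$.
The map $(i,\sigma)\mapsto(j,\sigma')$ is a sign-reversing involution, and the sum vanishes.
\end{proof}

For the other colors we use the quotient behind Theorem~\ref{gg}.
We will need its explicit form, so we recall a construction for $\Z_r\wr S_n$.
It is the tensor power of a module for the Cherednik algebra of rank one; compare \cite{FL,Gordon,Griffeth}.

Put $D:=r(n+1)-1$, and let $L$ have basis $b_0,\ldots,b_{D-1}$.
Give $b_k$ the color $k+1 \bmod r$.
The span $L_d$ of the vectors of color $d$ has dimension $n$ for $d=0$ and dimension $n+1$ otherwise.
With $b_{-1}=b_D=0$, define
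\[
Xb_k:=b_{k+1},\qquad Yb_k:=\gamma_kb_{k-1},\qquad
\gamma_k:=\begin{cases}k-D&\text{if }k\equiv-1\pmod r,\\ k&\text{otherwise.}\end{cases}
\]
Let $\Omega$ span the line of alternating tensors in $L_0^{\otimes n}$.
Define $\Psi:P\to L^{\otimes n}$ by
\[
\Psi\Big(\prod_i x_i^{a_i}y_i^{a'_i}\Big):=\big(X^{a_1}Y^{a'_1}\otimes\cdots\otimes X^{a_n}Y^{a'_n}\big)\,\Omega .
\]
Let $\fk\subseteq P$ be spanned by the parts of top total degree of the elements of $\ker\Psi$.

\begin{proposition}\label{gordonquotient}
The space $\fk$ is an ideal containing $I$, and $P/\fk\cong L^{\otimes n}\otimes\sgn$ as $\Z_r\wr S_n$-modules, where $\sgn$ is the sign of the underlying permutation.
\end{proposition}

\begin{proof}
Since $\gamma_0=\gamma_D=0$, the commutator $YX-XY$ acts on every $b_k$ by $\gamma_{k+1}-\gamma_k$.
This scalar depends only on the color of $b_k$.
So any word in the copies of $X$ and $Y$, applied to $\Omega$, equals $\Psi$ of the corresponding monomial plus $\Psi$ of a polynomial of lower degree.
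It follows that $\fk$ is an ideal.
The operator corresponding to an element of \eqref{generators} is symmetric and preserves $L_0^{\otimes n}$, so it acts on $\Omega$ by a scalar.
Hence $I\subseteq\fk$.

We have $\gamma_k\neq0$ for $0<k<D$, so $X$ and $Y$ act irreducibly on $L$ and generate $\operatorname{End}(L)$.
Thus $\Psi$ is surjective.
It preserves colors, and it is $S_n$-equivariant up to the sign character.
Finally, $P/\fk$ is the associated graded module of $P/\ker\Psi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Dimension formulas}

\begin{proof}[Proof of Theorems~\ref{components} and~\ref{main}]
Proposition~\ref{upperbounds} gives the inequality in Theorem~\ref{components}, and $H_\bd(1,1)=c_n$ by Proposition~\ref{count}.
For generic $\bd$, Proposition~\ref{generic} forces equality.
There are $r^n$ color components, and $(r-2n+1)^n$ of them are generic when $r\geq 2n$.
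\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
By the Shephard--Todd classification, a group of rank $n\geq 9$ is either $S_{n+1}$ or some $G(r,p,n)$ with $r\geq2$.
For $S_{n+1}$ the ratio is $1$ by Theorem~\ref{haiman}.
This is below the stated upper bound, since Theorems~\ref{gg} and~\ref{main} give $c_n\geq(n+1)^n$ on letting $r\to\infty$.

The group $G(r,p,n)$ is a subgroup of $\Z_r\wr S_n$, so its diagonal coinvariant algebra is a quotient of $R$ and has dimension at most $r^nc_n$.
It has at least $r\binom n2$ reflections, so $g+1>r(n-1)$.
This proves the upper bound.
For $\Z_r\wr S_n$, the ratio tends to $c_n/(n+1)^n$ as $r\to\infty$ by Theorem~\ref{main}.
This proves the lower bound.
Both bounds have order $\sqrt n\,\kappa^n$ by Lemma~\ref{asymptotic} and Stirling's formula.
\end{proof}

If $r\geq40n$, then Theorem~\ref{main} shows that the ratio for $\Z_r\wr S_n$ is at least $0.95^n\,c_n/(n+1)^n$.
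This grows exponentially, since $0.95\,\kappa>1$.

\begin{proof}[Proof of Theorems~\ref{qtcat} and~\ref{catalan}]
The number $F_\bm(1)$ counts plane forests with $m_l$ vertices at depth $l$, since its $l$th binomial factor distributes $m_l$ children among $m_{l-1}$ parents.
Hence $\Cat_d(1,1)$ counts plane forests on $n$ vertices with a sign on each tree.
Encode each tree by its contour path, drawn above or below the axis according to its sign.
This is a bijection onto the paths with $n$ up steps and $n$ down steps, so $\Cat_d(1,1)=\binom{2n}{n}$.

By Proposition~\ref{gordonquotient}, the space $A_d$ maps onto a copy of the $n$th symmetric power of $L_d$.
This also has dimension $\binom{2n}{n}$.
So the second inequality of Proposition~\ref{upperbounds} is an equality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The excess in type $B$}\label{excess}

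In this section $r=2$, and we write $R_n:=\DR(B_n)$. Put
\[
\Pi_n:=x_1\cdots x_n,\qquad \Theta_n:=\sum_{i=1}^n y_i^3\prod_{j\neq i}x_j .
\]
Both polynomials are symmetric and are odd in each pair $(x_i,y_i)$.

\begin{lemma}\label{wallach}
For $n\geq5$ we have $\dim R_n-(2n+1)^n\geq\dim \Theta_nR_n\geq\dim\Pi_{n-4}R_{n-4}$.
\end{lemma}

\begin{proof}
The map $\alpha X+\beta Y:L_0\to L_1$ has a bidiagonal matrix.
Its $n+1$ maximal minors are nonzero multiples of $\alpha^{n-k}\beta^k$ for $0\leq k\leq n$.
So the images under $\Psi$ of the products $\prod_i(\alpha x_i+\beta y_i)$ span all the alternating tensors in $L_1^{\otimes n}$.
These products have degree $n$.
The polynomial $\Theta_n$ has degree $n+2$, and $\Psi(\Theta_n)$ is one of those alternating tensors.
Hence $\Theta_n\in\fk$, and the first inequality follows from Proposition~\ref{gordonquotient}.

Next we check that $\Theta_4\neq0$ in $R_4$.
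Write $[f_1,f_2,f_3,f_4]:=\sum_{\sigma\in S_4}\prod_i f_{\sigma(i)}(x_i,y_i)$.
In bidegree $(3,3)$, the symmetric polynomials that are odd in each pair have the basis
\[
g_0=[x^3,y,y,y],\quad g_1=[x^2y,x,y,y],\quad g_2=[xy^2,x,x,y],\quad g_3=[y^3,x,x,x]=6\,\Theta_4.
\]
By averaging over $B_4$, those lying in $I$ are spanned by three products.
They are obtained by multiplying $[x,y,y,y]$, $[x,x,y,y]$ and $[x,x,x,y]$ by $\sum x_i^2$, $\sum x_iy_i$ and $\sum y_i^2$, respectively, and they equal
\[
g_0+3g_1,\qquad 2g_1+2g_2,\qquad 3g_2+g_3 .
\]
Their span does not contain $g_3$.

Splitting the indices gives an algebra map $R_n\to R_4\otimes R_{n-4}$, because each generator \eqref{generators} is a sum over the indices.
For a polynomial $F$ in the last $n-4$ pairs of variables, this map sends
\[
\Theta_nF\longmapsto \Theta_4\otimes\Pi_{n-4}F+\Pi_4\otimes\Theta_{n-4}F .
\]
Apply to the first factor a linear functional that is $1$ on $\Theta_4$ and vanishes outside degree $6$.
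The result is $\Pi_{n-4}F$, which proves the second inequality.
\end{proof}

To bound $\dim\Pi_nR_n$ we use the following theorem.
From now on, schedule numbers are computed with all signs equal.
We extend them by putting $w_i:=\#\{j\geq i:\lambda_j=0\}$ when $\lambda_i=0$.

\begin{theorem}[Carlsson--Oblomkov, \cite{CO}]\label{cobasis}
Realize $\DR(S_n)$ as a quotient of $\C[u_1,\ldots,u_n,s_1,\ldots,s_n]$.
The monomials $\prod_i u_i^{\lambda_i}s_i^{k_i}$ with $\lambda\in\N^n$ and $0\leq k_i<w_i$ form a basis.
\end{theorem}

Call $\lambda\in\N^n$ \emph{narrow} if exactly one index has depth $0$ and $w_i\leq2\lambda_i$ for all the other indices.
Put $M_n:=\sum_{\lambda\text{ narrow}}\prod_iw_i$.

\begin{lemma}\label{narrow}
We have $\dim\Pi_nR_n\geq2^{n-1}M_n$.
\end{lemma}

\begin{proof}
For $\bd\in\{0,1\}^n$, define a linear map on $P_\bd$ by
\[
\prod_i x_i^{a_i}y_i^{k_i}\longmapsto\prod_i u_i^{(a_i+k_i-d_i)/2}s_i^{k_i}.
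\]
It turns multiplication by a generator \eqref{generators} into multiplication by an $S_n$-invariant without constant term.
So it induces a map $R_\bd\to\DR(S_n)$.
The monomial $\prod_i u_i^{\lambda_i}s_i^{k_i}$ is the image of a multiple of $\Pi_n$ whenever $k_i<2\lambda_i+d_i$ for all $i$.
This holds for every basis monomial of Theorem~\ref{cobasis} with $\lambda$ narrow, provided that $d_i=1$ at the index of depth $0$.
Each narrow $\lambda$ allows $2^{n-1}$ choices of $\bd$, and $\Pi_nR_n$ is the direct sum of its color components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeB}]
By Lemmas~\ref{wallach} and~\ref{narrow} and Stirling's formula, it suffices to prove that
\begin{equation}\label{goal}
M_n\geq n!\,e^{\,n-O(\sqrt{n\log n})}.
\end{equation}

For real heights $h_i\geq0$, put $w_i(h):=\#\{j:h_i-1<h_j<h_i\}$.
If the fractional parts of the $h_i$ are decreasing and $\lambda_i=\lfloor h_i\rfloor$, then $w_i(h)=w_i$ whenever $\lambda_i>0$.
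The points $h$ with a given $\lambda$ and with decreasing fractional parts have volume $1/n!$.
Relabeling the indices twice, first to free the order of the fractional parts and then to sort the heights, gives
\begin{equation}\label{integral}
\frac{M_n}{n!}=\int\prod_{i=2}^nw_i(h)\,dh .
\end{equation}
The integral is over all $0\leq h_1<1\leq h_2<\cdots<h_n$ such that $w_i(h)\leq2\lfloor h_i\rfloor$ for $i\geq2$.
Now consider $k$ points with $h_1=0$ fixed.
The same argument and Theorem~\ref{schedule}, for parking functions of length $k-1$, give
\[
t_k:=\int_{0<h_2<\cdots<h_k}\prod_{i=2}^kw_i(h)\,dh_2\cdots dh_k=\frac{k^{k-2}}{(k-1)!}\geq e^{k-1}k^{-3/2}.
\]

Let $k:=\lceil\sqrt{n\log n}\,\rceil$, and write $n=j+mk$ with $2k\leq j<3k$.
Divide the points $h_1<\cdots<h_n$ into $j$ blocks of size $1$ followed by $m$ blocks of size $k$.
Require that $h_1$, and the gap between any two consecutive blocks, lie in $(\frac12,1)$.
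An interval of length $1$ then meets at most two blocks.
For $2\leq i\leq j$ we get $w_i(h)=1$ and $h_i>1$.
For $i>j$ we get $w_i(h)\leq2k$ and $h_i>k$.
So all of these configurations lie in the domain of \eqref{integral}.

The lowest point of each block after the first has $w_i(h)\geq1$.
For any other point, $w_i(h)$ is at least its value computed within the block.
Integrating over the gaps and over the blocks gives
\[
\frac{M_n}{n!}\geq2^{-(j+m)}\,t_k^{\,m}\geq\exp\Big(n-O\Big(k+\frac nk\log k\Big)\Big),
\]
which is \eqref{goal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding Remarks}

For generic $\bd$, the map $\Phi$ commutes, up to the sign character, with the permutations that fix $\bd$.
Its rank is exactly $c_n$ by Theorem~\ref{components}.
So, as a module for this Young subgroup, $R_\bd$ is the permutation module on signed parking functions twisted by the sign character.

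We have not determined $\dim\DR(B_n)$ exactly.
For fixed $r$, our results place the exponential growth rate of $\dim\DR(\Z_r\wr S_n)/(r^nn!)$ between $e$ and $2/\log2$.
The groups that attain the upper rate in Theorem~\ref{universal} have $r$ growing with $n$, so Griffeth's suggestion may still hold for each fixed $r$.
If it does for $r=2$, then Theorem~\ref{typeB} shows that the relative error decays no faster than $e^{-K\sqrt{n\log n}}$.
Settling this seems to require relations that use the identity $x^ry^r=v^r$ in an essential way, since the terms that it produces were discarded in Lemma~\ref{relations}.

\end{document}
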